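\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The order of free metabelian Burnside groups]{The order of free metabelian Burnside groups, lines and $p$-adic interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(d,n)$ be the free metabelian group of exponent $n$ on $d\ge 2$ generators. We prove that $\log|M(d,n)|\sim \frac{d-1}{d!}\,n^d\log n$ for every fixed $d$. This closes the gap between the bounds of Newman and Barmak. When $n$ is a power of a fixed prime, we obtain an asymptotic formula which holds however the rank and the exponent grow.
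\end{abstract}

\maketitle

\section{Content}

Let $F$ be the free group of rank $d\ge 2$. The subject of this paper is the order of the finite group $M(d,n)=F/F^nF''$. For $n=p^k$, the lower and upper bounds for $\log|M(d,n)|$ found by Newman \cite{New}, and improved for $d=p=2$ by Barmak \cite{Bar}, differ by a factor of order $k$. We find the true order of growth and the leading constant in every rank. For fixed $d$ and all integers $n\ge 2$ we prove (Theorem \ref{fixed})
\[
\log|M(d,n)|=\frac{d-1}{d!}\,n^d\log n+O_d\Big(n^d\sum_{p\mid n}\frac{\log p}{p}\Big).
\]

A second term takes over when the rank is large. For a fixed prime $p$ and $n=p^k$ with $k\ge2$, we prove (Theorem \ref{uniform})
\[
\log_p|M(d,n)|\sim (d-1)\,n^d\Big(\frac{k}{d!}+\frac1{p^d}\binom{p+d-2}{d}\Big)\qquad\text{as } d+k\to\infty,
\]
with no relation imposed between $d$ and $k$. In particular $\log_2|M(d,2^k)|\sim(d-1)2^{kd}(k/d!+2^{-d})$ in the whole range. These results are asymptotic. We do not obtain an exact formula for the order, and the second result is not claimed to be uniform in $p$.

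The problem is essentially to find the index of the lattice spanned by the lines of $(\Z/n)^d$. Its dual is described by polynomials whose restrictions to monomial curves are integral. We show by interpolation on $p$-adic discs that there are few such polynomials besides the obvious ones.

\section{Background on metabelian Burnside groups and cyclotomic ideals}

The order of $M(d,p)$ for $p$ prime is known from work of Meier-Wunderli \cite{Mei}. For $n=p^k$, Newman \cite{New} deduced from Schreier's formula that
\[
1+d(k-1)+(d-1)(n/p)^d\le \log_p|M(d,n)|\le k\big(1+d+(d-1)n^d\big).
\]
Barmak \cite{Bar} pointed out that it was unknown which side is nearer the truth, even for $d=p=2$. Using winding numbers and colorings of the square grid, he proved that
\[
\tfrac{5}{16}n^2+2k-1\le\log_2|M(2,n)|\le k(n-1)^2\qquad (n=2^k\ge 8).
\]
His paper also lists the small cases in which the order has been computed. By Theorem \ref{fixed}, the correct value is $\frac12kn^2+O(n^2)$, and in any fixed rank Newman's upper bound is asymptotically too large by the factor $d!$. By Theorem \ref{uniform}, for $p=2$ Newman's lower bound is asymptotically correct exactly when $k=o(d!/2^d)$. For a fixed exponent, a general theorem of Xue, Yang and Yao \cite{XYY} on the variety generated by a finite group is related to our second result. It says that the $d$th root of the logarithm of the order of the free group of rank $d$ in such a variety converges to an integer.

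The ideal of a group ring generated by the elements $1+g+\dots+g^{n-1}$ was studied under the name \emph{cyclotomic ideal} by Bachmuth and Mochizuki \cite{BM}. Bachmuth, Heilbronn and Mochizuki \cite{BHM} combined it with the Magnus embedding \cite{Mag} to study the nilpotency class of $M(d,n)$. Proposition \ref{reduction} is a quantitative form of this classical connection.

Three other ideas are borrowed. Viewing lines of $(\Z/p^k)^r$ as monomial curves through roots of unity, and then estimating valuations by interpolation, comes from work of Arsovski \cite{Ars} and Dhar \cite{Dha} on Kakeya sets. Lemma \ref{amice} is a version of a theorem of Amice \cite{Ami}. The first step of Proposition \ref{exponent} imitates Joseph's proof of Bernstein's inequality \cite[9.4.2]{Cou}. We give proofs of all the versions we use.

\section{From the group to the cyclotomic ideal}

Throughout, $p$ is a prime, $\Z_p$ is the ring of $p$-adic integers, $\varphi$ is Euler's function and $x_+=\max(x,0)$. For a finite group $Z$ we write $\ell(Z)$ for the exponent of $p$ in $|Z|$.

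Let $A=F/F'$, written multiplicatively, with basis $X_1,\dots,X_d$, and let $G=A/A^n$. Put $\nu_n(g)=1+g+\dots+g^{n-1}$. Let $N(d,n)$ be the quotient of $\Z A$ by the ideal generated by all $\nu_n(g)$, $g\in A$. This ideal contains $n$ and every $g^n-1$, so $N(d,n)$ is a finite quotient of $\Z G$. Define
\[
\mu(d,n)=\sum_{i=0}^2\ell\big(H_i(A,N(d,n))\big).
\]

\begin{proposition}\label{reduction}
$\big|\ell(M(d,n)')-(d-1)\ell(N(d,n))\big|\le\mu(d,n)$.
\end{proposition}

\begin{proof}
Write $M=M(d,n)$ and $N=N(d,n)$. The chain complex $\CC_\bullet$ of the tiling of $\mathbb R^d$ by unit cubes is a free resolution of $\Z$ over $\Z A$, with $\CC_i$ of rank $\binom di$. The $1$-skeleton has fundamental group $F'$. Hence $F'/F''$ is the module of $1$-cycles, which is the cokernel of $\CC_3\to\CC_2$.

A word $u\in F$ with image $g\in A$ traces a $1$-chain $[u]$, and $[u^n]=\nu_n(g)[u]$. Thus $u\mapsto([u],g)$ induces a homomorphism $M\to(\CC_1\otimes_{\Z A} N)\rtimes G$. It maps $M'$ onto $Z=\partial(\CC_2\otimes_{\Z A} N)$.

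In the other direction, the equations $(zu)^n=u^n=1$ for $z\in M'$ and $u\in M$ show that every $\nu_n(g)$ annihilates $M'$. So $M'$ is a quotient of the cokernel of $\CC_3\otimes_{\Z A} N\to\CC_2\otimes_{\Z A} N$, whose order is $|Z|\,|H_2(A,N)|$. Finally, $\ell(Z)=(d-1)\ell(N)+\ell(H_0(A,N))-\ell(H_1(A,N))$.
\end{proof}

\begin{lemma}\label{basic}
(i) If $n=p^ks$ and $p\nmid s$, then $\ell(N(d,n))=s^d\ell(N(d,p^k))$ and $\mu(d,n)=\mu(d,p^k)$.

(ii) $\mu(d,p^k)\le d^2kp^{k(d-1)}$.

(iii) $N(d,p)=\Z A/(p,\Delta^{p-1})$, where $\Delta$ is the augmentation ideal. Hence $\ell(N(d,p))=\binom{p+d-2}{d}$.
\end{lemma}

\begin{proof}
(i) If $g_1^{p^k}=g_2^s=1$, then $\nu_n(g_1g_2)=\nu_{p^k}(g_1)\nu_s(g_2)$, and $\nu_s(1)=s$ is a unit at $p$. So the $p$-part of $N(d,n)$ is $N(d,p^k)\otimes\Z[A/A^s]$. By Shapiro's lemma its homology is $H_i(A^s,N(d,p^k))$. This is isomorphic to $H_i(A,N(d,p^k))$, because $g\mapsto g^s$ induces an automorphism of $N(d,p^k)$.

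(ii) The kernel and the cokernel of $X_d-1$ on $N(d,p^k)$ have the same order, and $\ell\le kp^{k(d-1)}$ for the cokernel. The Hochschild--Serre spectral sequence gives $\ell(H_i)\le\binom di kp^{k(d-1)}$.

(iii) We have $\nu_p(g)\equiv(g-1)^{p-1}$ modulo $p$. The $(p-1)$th powers of the linear forms over $\mathbb F_p$ span all forms of degree $p-1$. Now apply Nakayama's lemma in $\mathbb F_pG$.
\end{proof}

From now on $n=p^k$, unless stated otherwise. Write $N_k=N(d,p^k)=\Z_pG/I$. Let $\zeta$ be a primitive $n$th root of unity, $\K=\Q_p(\zeta)$ and $\OO=\Z_p[\zeta]$. Put $r=d-1$ and $H=\langle X_1,\dots,X_r\rangle\le G$. Let $J\subseteq\OO H$ be the image of $I$ under $X_d\mapsto\zeta$, and put
\[
E_k=\OO H/J,\qquad \lambda=\frac{1-p^{-d}}{1-p^{-1}}.
\]
Note that $\lambda\varphi(n)=(1-p^{-d})n$.

\begin{lemma}\label{split}
Let $k\ge2$ and $t\ge0$.

(i) $\ell(N_k)=\lambda\ell(E_k)+\ell(N_{k-1})+O_d(n^d/p)$.

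(ii) $\ell(p^tN_k)\ge\lambda\ell(p^{t+2d}E_k)$ and $\ell(p^{t+2d}N_k)\le\lambda\ell(p^tE_k)+\ell(p^tN_{k-1})$.
\end{lemma}

\begin{proof}
For an idempotent $e$ of $\Q[G^{n/p}]$, put $N(e)=e\Z_pG/eI$. Observe that $p^de\in\Z G$. For the idempotent $e_0$ of the trivial character, $N(e_0)$ is the quotient of $\Z_p[G/G^{n/p}]$ by the elements $p\nu_{n/p}(g)$. Therefore $pN(e_0)\cong N_{k-1}$ and $\ell(N(e_0))=\ell(N_{k-1})+(n/p)^d$.

There are $\lambda p^{d-1}$ other primitive idempotents. They are permuted transitively by $\operatorname{Aut}(G)$, so they all give the same group $N_*$. Exactly $p^{d-1}$ of them belong to characters which are nontrivial on $X_d^{n/p}$. Their sum $e_1$ satisfies $N(e_1)=E_k$.

(i) Let $e=e'+e''$ be an orthogonal sum and let $\Lambda$ be $\Z_pG$ or $I$. Then $(e'\Lambda\oplus e''\Lambda)/e\Lambda$ is a quotient of $e''\Lambda/p^de''\Lambda$. It follows that
\[
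|\ell(N(e))-\ell(N(e'))-\ell(N(e''))|\le d\operatorname{rank}(e''\Z_pG).
\]
Splitting $e_1$ gives $\ell(E_k)=p^{d-1}\ell(N_*)+O_d(n^d)$. Removing from $1$ the primitive summands of $1-e_1$, whose ranks add up to $n^d/p$, gives
\[
\ell(N_k)=\ell(E_k)+(\lambda-1)p^{d-1}\ell(N_*)+\ell(N(e_0))+O_d(n^d/p).
\]
Since $\lambda-1\le2/p$, part (i) follows.

(ii) The natural maps $N_k\to N(e_0)\oplus N_*^{\lambda p^{d-1}}$ and $E_k\to N_*^{p^{d-1}}$ have kernel and cokernel killed by $p^d$. For any such map $Z\to Z'$ we have $\ell(p^{t+d}Z)\le\ell(p^tZ')$ and $\ell(p^{t+d}Z')\le\ell(p^tZ)$. Applying this to both maps gives the two inequalities.
\end{proof}

\section{Discs and monomial curves}

Let $v$ be the valuation of $\overline\Q_p$ with $v(p)=1$, and put $\eps=1/(p-1)$. Recall that $v(\zeta^x-1)=p^i/\varphi(n)$ if $v(x)=i<k$. We will often use that $k/n\le\eps$. For $m\ge0$ and $1\le\alpha\le k$ define
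\[
B_m(Y)=\prod_{j=0}^{m-1}(Y-\zeta^j),\qquad
w_\alpha(m)=\frac1{\varphi(n)}\sum_{i=0}^{\alpha-1}\varphi(p^i)\Big\lfloor\frac m{p^i}\Big\rfloor,\qquad w=w_k .
\]
Removing the integer parts shows that
\begin{equation}\label{weights}
\alpha m/n-\eps\le w_\alpha(m)\le(\alpha+\eps)m/n .
\end{equation}
We have $B_n=Y^n-1$, and $v(B_m(\zeta^m))=w(m)$ for $m<n$. The quotients $B_m(\zeta^x)/B_m(\zeta^m)$ are Gaussian binomial coefficients, so
\begin{equation}\label{gauss}
\big(B_m(\zeta^x)/B_m(\zeta^m)\big)_{0\le x,m<n}\ \text{ is a unitriangular matrix over }\OO.
\end{equation}

For an index $\m=(m_1,\dots,m_r)$ put $B_\m=\prod B_{m_i}(Y_i)$, $|\m|=\sum m_i$ and $w_\alpha(\m)=\sum w_\alpha(m_i)$. Every polynomial over $\overline\Q_p$ has a unique expansion $P=\sum c_\m B_\m$, and we define
\[
V_\alpha(P)=\min_\m\big(v(c_\m)+w_\alpha(\m)\big).
\]
Let $\rho=p^{\alpha-1}/\varphi(n)$, and let $D_\alpha$ be the set of $y\in\overline\Q_p$ such that $v(y-\zeta^x)\ge\rho$ for some $x$. It is a finite union of discs and a multiplicative group.

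\begin{lemma}\label{amice}
$V_\alpha(P)=\inf\{v(P(y)):y\in D_\alpha^r\}$.
\end{lemma}

\begin{proof}
Treating one variable at a time, we may assume $r=1$. Put
\[
\delta(x)=\min\big(v(\zeta^x-1),\rho\big)=\frac1{\varphi(n)}\sum_{i<\alpha,\ p^i\mid x}\varphi(p^i).
\]
Suppose that $v(y_j-\zeta^j)\ge\rho$ for all $j$. Counting multiples of $p^i$ in an interval gives
\begin{equation}\label{nodes}
v\Big(\prod_{0\le j<m}(y-y_j)\Big)\ge w_\alpha(m)\quad(y\in D_\alpha),\qquad
\sum_{0\le j'\le m,\ j'\ne j}\delta(j-j')\le w_\alpha(m)\quad(0\le j\le m).
\end{equation}
Let $V$ be the infimum in the statement. The first inequality, with $y_j=\zeta^j$, gives $V\ge V_\alpha(P)$.

Since the residue field is infinite, we can also choose the $y_j$ so that $v(y_j-y_{j'})=\delta(j-j')$ for all $j\ne j'$. If $P$ has degree $m$, Lagrange interpolation at $y_0,\dots,y_m$ and the second inequality give $v(c_m)+w_\alpha(m)\ge V$. Then $P-c_mB_m$ has valuation at least $V$ on $D_\alpha$, and we finish by induction on the degree.
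\end{proof}

The next lemma says that some monomial curve detects $V_\alpha$, with a loss which does not grow with $k$. It is essential that the curves depend on two parameters.

\begin{lemma}\label{curve}
Let $P\in\K[Y_1,Y_2]$ be nonzero and of degree less than $n$ in $Y_2$. There are integers $a,c\ge0$ such that $V_\alpha\big(P(T,\zeta^aT^c)\big)\le V_\alpha(P)+\eps$.
\end{lemma}

\begin{proof}
Write $P=\sum P_m(Y_1)B_m(Y_2)$ and choose $m$ with $V_\alpha(P_m)+w_\alpha(m)=V_\alpha(P)$. On a disc, the least valuation of a polynomial is attained outside finitely many residue classes. Put $\eta=\zeta^{p^{\alpha-1}}$, so that $v(\eta-1)=\rho$. By Lemma \ref{amice} there is a point
\[
\tau=\zeta^b\sigma,\qquad\sigma=1+(\eta-1)u,
\]
such that $v(P_m(\tau))=V_\alpha(P_m)$ and $u$ is a unit whose residue is not in $\mathbb F_p$. Then $V_\alpha(P(\tau,Y))\le V_\alpha(P)$.

If the integers $a,c$ are not both divisible by $p$, then $a+cu$ is a unit, so $v(\eta^a\sigma^c-1)=\rho$. Also $v(y^p-1)=pv(y-1)$ whenever $0<v(y-1)<\eps$. Hence
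\begin{equation}\label{twodim}
v(\eta^a\sigma^c-1)=p^i\rho\qquad\text{if }\min(v(a),v(c))=i\le k-\alpha .
\end{equation}

Write each $0\le j<n$ as $j=j_0+p^{\alpha-1}\sum_{i\ge0}(a_i+pc_i)p^{2i}$, with $0\le j_0<p^{\alpha-1}$ and $0\le a_i,c_i<p$. Define
\[
y_j=\zeta^{j_0}\,\eta^{\sum a_ip^i}\,\sigma^{\sum c_ip^i}.
\]
Each $y_j$ has the form $\zeta^a\tau^c$, and $v(y_j-\zeta^j)\ge\rho$. For $j\ne j'$, \eqref{twodim} gives
\[
v(y_j-y_{j'})=\delta(j-j')+\rho\sum_{i\ge1,\ p^{\alpha-1+2i}\mid j-j'}\varphi(p^i).
\]
Consequently, for $j\le m<n$,
\[
\sum_{j'\le m,\ j'\ne j}v(y_j-y_{j'})\le w_\alpha(m)+\rho m\sum_{i\ge1}\frac{\varphi(p^i)}{p^{\alpha-1+2i}}
=w_\alpha(m)+\frac m{p\varphi(n)}\le w_\alpha(m)+\eps .
\]
Let $V=\min_jv(P(\tau,y_j))$. In Newton's formula $P(\tau,Y)=\sum_{m<n}b_m\prod_{j<m}(Y-y_j)$, the divided differences $b_m$ therefore satisfy $v(b_m)\ge V-w_\alpha(m)-\eps$. By \eqref{nodes} and Lemma \ref{amice}, $V_\alpha(P(\tau,Y))\ge V-\eps$. So $v(P(\tau,\zeta^a\tau^c))\le V_\alpha(P)+\eps$ for some $a,c$. One more application of Lemma \ref{amice} completes the proof.
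\end{proof}

\begin{lemma}\label{band}
Let $m_1,m_2<n$ and write $B_{m_1}(T)B_{m_2}(\zeta^aT^c)=\sum_jb_jB_j(T)$. Then
\[
v(b_j)\ge\frac kn(m_1+m_2-j)_+-4\eps .
\]
\end{lemma}

\begin{proof}
The $B_j$ form a basis of $\OO[T]$, so $v(b_j)\ge0$. Since $D_k$ is a group, Lemma \ref{amice} also gives $v(b_j)+w(j)\ge w(m_1)+w(m_2)$. For $j<m_1+m_2$ the result now follows from \eqref{weights}.
\end{proof}

\section{Admissible polynomials}

In this section $k\ge2$. Let $\PP_r$ be the space of polynomials in $\K[Y_1,\dots,Y_r]$ of degree less than $n$ in each variable. We call $P\in\PP_r$ \emph{admissible} if, for all integers $a_i,c_i\ge0$, the remainder of
\[
P(T,\zeta^{a_2}T^{c_2},\dots,\zeta^{a_r}T^{c_r})
\]
modulo $T^n-1$ lies in $\OO[T]$. Equivalently,
\begin{equation}\label{adm}
\frac1n\sum_{t=0}^{n-1}\zeta^{bt}P(\zeta^t,\zeta^{a_2+c_2t},\dots,\zeta^{a_r+c_rt})\in\OO\qquad\text{for all }b,a_i,c_i\in\Z.
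\end{equation}
Taking the remainder deletes the terms $B_j(T)$ with $j\ge n$. So Lemma \ref{curve} is directly useful only in degrees below $n$. The following symmetry exchanges the degrees above and below $n$.

\begin{lemma}\label{fourier}
Let $Q=\sum c_\m B_\m\in\PP_2$ be admissible. There is an admissible $Q^*=\sum c^*_\m B_\m\in\PP_2$ such that
\[
v(c^*_{\m^*})=v(c_\m)+w(\m)-k,\qquad\text{where }\m^*=(n-1-m_2,\ n-1-m_1).
\]
\end{lemma}

\begin{proof}
Define
\[
\widehat Q=\frac1n\sum_{0\le x_1,x_2<n}Q(\zeta^{x_1},\zeta^{x_2})\,\zeta^{x_1+x_2}\,Y_1^{n-1-x_2}Y_2^{n-1-x_1}.
\]
Each coefficient of $\widehat Q(T,\zeta^aT^c)$ modulo $T^n-1$ is a sum over a line $x_2+cx_1\equiv\text{const}$. Up to a root of unity it is one of the sums \eqref{adm}. So $\widehat Q$ is admissible. Let $Q^*$ be obtained by applying the automorphism $\zeta\mapsto\zeta^{-1}$ to the coefficients of $\widehat Q$. It is admissible too.

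The formula for the valuations follows from the identity
\[
\sum_{x=0}^{n-1}B_m(\zeta^x)\zeta^xY^{n-1-x}=\zeta^mB_m(\zeta^m)\prod_{j=0}^{n-2-m}(Y-\zeta^{-j}).
\]
Both sides have the same leading term, since $B_m(\zeta^x)=0$ for $x<m$. The left side vanishes at the listed roots by orthogonality of characters.
\end{proof}

Let $\alpha$ be an integer with $k/3\le\alpha\le2k/3$. We call it the \emph{slope}. For $P=\sum c_\m B_\m$ put
\[
\gamma_\m(P)=v(c_\m)+\alpha|\m|/n,\qquad\gamma(P)=\min_\m\gamma_\m(P).
\]

\begin{proposition}\label{dichotomy}
There is a constant $C$, depending only on $r$, with the following property. For every slope and every nonzero admissible $P\in\PP_r$ there is an index $\m$ such that $\gamma_\m(P)\le\gamma(P)+C\eps$ and at least one of the following holds:

(a) $|m_1+\dots+m_i-n|\le C\eps n/k$ for some $1\le i\le r$;

(b) $v(c_\m)\ge-k(|\m|/n-1)_+-C\eps$.
\end{proposition}

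\begin{proof}
If $r=1$, all the $c_m$ are integral and (b) holds. Let $r\ge2$ and use induction. We write $x\lesssim y$ for $x\le y+O_r(\eps)$. For degrees, we write $i\approx j$ for $|i-j|=O_r(\eps n/k)$. An index $\m$ is \emph{dominant} for $P$ if $\gamma_\m(P)\lesssim\gamma(P)$. The implied constants are enlarged only a bounded number of times.

Let $U\in\PP_r$ be arbitrary and let $U'=U(T,\zeta^aT^c,Y_3,\dots,Y_r)$. By Lemma \ref{band}, for every index $(j,\m')$ occurring in $U'$ there are $m_1,m_2$ with
\begin{equation}\label{near}
\gamma_{(m_1,m_2,\m')}(U)+\frac k{3n}\,|m_1+m_2-j|\le\gamma_{(j,\m')}(U')+4\eps .
\end{equation}
Here we used that both $\alpha$ and $k-\alpha$ are at least $k/3$.

\smallskip
Step 1: two variables. \emph{Suppose that $Q\in\PP_2$ has a dominant index $\m$ with $|\m|<n$. Then either $Q$ has a dominant index $\uu$ with $|\uu|\approx n$, or there are $a,c$ and $j<n$ with $\gamma_j(Q(T,\zeta^aT^c))\lesssim\gamma(Q)$.}

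Write $Q=Q_-+Q_+$, where $Q_-$ collects the terms $c_\uu B_\uu$ with $|\uu|<n$. Then $\gamma(Q_-)\lesssim\gamma(Q)$. By Lemma \ref{curve} and \eqref{weights}, there are $a,c$ and $j\ge0$ with $\gamma_j(Q_-')\lesssim\gamma(Q)$. We distinguish three cases.

If $j\ge n$, then \eqref{near} for $Q_-$ gives a dominant index $\uu$ of $Q$ with $|\uu|\approx j$ and $|\uu|<n\le j$. Hence $|\uu|\approx n$.

If $j<n$ and $\gamma_j(Q_+')\le\gamma_j(Q_-')$, then \eqref{near} for $Q_+$ gives a dominant index $\uu$ of $Q$ with $|\uu|\approx j$ and $j<n\le|\uu|$. Again $|\uu|\approx n$.

In the remaining case $j<n$ and $\gamma_j(Q')=\gamma_j(Q_-')\lesssim\gamma(Q)$.

\smallskip
Now choose a dominant index $(m_1,m_2,\m')$ of $P$. Let $Q\in\PP_2$ be the coefficient of $B_{\m'}(Y_3,\dots,Y_r)$ in $P$. An index $\uu$ is dominant for $Q$ if and only if $(\uu,\m')$ is dominant for $P$.

\smallskip
Step 2: the case $m_1+m_2<n$. Apply Step 1 to $Q$. Its first alternative gives (a). In the second alternative, let $P_1\in\PP_{r-1}$ be the remainder of $P(T,\zeta^aT^c,Y_3,\dots,Y_r)$ modulo $T^n-1$. It is admissible and $\gamma(P_1)\lesssim\gamma(P)$. By induction, $P_1$ has a dominant index $(j,\uu')$ satisfying (a) or (b).

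By \eqref{near}, $P$ has a dominant index $\uu=(u_1,u_2,\uu')$ with $u_1+u_2\approx j$. Thus (a) passes from $(j,\uu')$ to $\uu$. So does (b), because
\[
\gamma_{(j,\uu')}(P_1)\lesssim\gamma(P_1)\lesssim\gamma(P)\le\gamma_\uu(P).
\]

\smallskip
Step 3: the case $m_1+m_2\ge n$. By \eqref{gauss}, the polynomial $Q_0=B_{\m'}(\zeta^{m_3},\dots,\zeta^{m_r})\,Q$ is an $\OO$-linear combination of the polynomials $P(Y_1,Y_2,\zeta^{x_3},\dots,\zeta^{x_r})$. Hence it is admissible. By Lemma \ref{fourier} and \eqref{weights}, the coefficients of $Q_0^*$ are related to those of $P$ by
\begin{equation}\label{transfer}
v(c^*_{\uu^*})=v(c_{(\uu,\m')})+k\Big(\frac{|\uu|+|\m'|}n-1\Big)+O_r(\eps),\qquad|\uu^*|=2n-2-|\uu|.
\end{equation}
Use the slope $k-\alpha$ for $Q_0^*$. Then $\gamma_{\uu^*}(Q_0^*)-\gamma_{(\uu,\m')}(P)$ is independent of $\uu$, up to $O_r(\eps)$. So $\uu^*$ is dominant for $Q_0^*$ if and only if $(\uu,\m')$ is dominant for $P$.

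In particular $(m_1,m_2)^*$ is a dominant index of degree less than $n$. Step 2, in two variables, gives a dominant index $\uu^*$ of $Q_0^*$. In the first alternative of that step, $|\uu^*|\approx n$. Then $|\uu|\approx n$, since $\eps n/k\ge1$, and $(\uu,\m')$ satisfies (a). In the second alternative the polynomial $P_1$ has one variable and hence integral coefficients, so $0\lesssim v(c^*_{\uu^*})$. Then $(\uu,\m')$ satisfies (b), by \eqref{transfer}.
\end{proof}

\section{The order of $M(d,n)$ for fixed rank}

We place $J$ between two other ideals of $\OO H$. Let $R$ be the ideal generated by the elements $\nu_n(\zeta^bX_1h)$, with $b\in\Z$ and $h\in\langle X_2,\dots,X_r\rangle$. Let $S$ consist of the $f\in\OO H$ such that $\chi(f)\in n\OO$ for every character $\chi$ of $H$. We have $\sum_{b=0}^{n-1}\nu_n(\zeta^bX_1)=n$, and $\nu_n$ takes only the values $0$ and $n$ on $n$th roots of unity. Therefore
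\[
n\OO H\subseteq R\subseteq J\subseteq S .
\]

Consider the perfect pairing between $\K H$ and $\PP_r$ given by
\[
\langle X_1^{x_1}\cdots X_r^{x_r},P\rangle=\tfrac1nP(\zeta^{x_1},\dots,\zeta^{x_r}).
\]
By \eqref{adm}, the dual lattice of $R$ is the set $L$ of admissible polynomials. By \eqref{gauss}, the dual of $\OO H$ is defined by the inequalities $v(c_\m)\ge k-w(\m)$. The dual of $S$ is obtained from it by adding the polynomials with integral coefficients, so it is
\[
L_1=\{P\in\PP_r:\ v(c_\m)\ge-(w(\m)-k)_+\text{ for all }\m\}.
\]
In particular, for every integer $t\ge0$,
\begin{equation}\label{explicit}
\ell\big(p^t(\OO H/S)\big)=\varphi(n)\sum_{0\le m_1,\dots,m_r<n}\big(k-t-w(\m)\big)_+ .
\end{equation}

\begin{proposition}\label{volume}
For $k\ge2$ we have $\ell(S/R)=O_r(\eps\,\varphi(n)n^r)$.
\end{proposition}

\begin{proof}
We bound $\ell(L/L_1)$, which is the same number. Take the slope $\alpha=\lfloor k/2\rfloor$. Call an index \emph{exceptional} if it satisfies condition (a) of Proposition \ref{dichotomy}. There are $O_r(\eps n^r/k)$ such indices. List the other indices first, in non-increasing order of
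\[
\psi(\m)=\alpha|\m|/n-k(|\m|/n-1)_+,
\]
and list the exceptional ones at the end. Filter $L$ and $L_1$ by the last index with a nonzero coefficient. Then $\ell(L/L_1)$ is the sum of the contributions of the graded pieces, which have rank one.

Since $nL\subseteq L_1$, an exceptional index contributes at most $k\varphi(n)$. Suppose now that the last index $\m$ of $P\in L$ is not exceptional. Then no exceptional index occurs in $P$. So the index $\uu$ given by Proposition \ref{dichotomy} satisfies (b), and $\psi(\uu)\ge\psi(\m)$. Hence
\[
\gamma_\m(P)\ge\gamma_\uu(P)-C\eps\ge\psi(\uu)-2C\eps\ge\psi(\m)-2C\eps .
\]
By \eqref{weights}, this says that $v(c_\m)\ge-(w(\m)-k)_+-O_r(\eps)$. So $\m$ contributes $O_r(\eps\varphi(n))$. Adding the contributions gives the result.
\end{proof}

\begin{theorem}\label{fixed}
Let $d\ge2$. For every integer $n\ge2$,
\[
\log|M(d,n)|=\frac{d-1}{d!}\,n^d\log n+O_d\Big(n^d\sum_{p\mid n}\frac{\log p}p\Big).
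\]
The error term is $O_d(n^d)$ if $n$ is a prime power, and it is always $O_d(n^d\log\log 3n)$.
\end{theorem}

\begin{proof}
Suppose first that $n=p^k$ with $k\ge2$. We have
\begin{equation}\label{simplex}
\sum_\m(n-|\m|)_+=\binom{n+d-1}d .
\end{equation}
Together with \eqref{weights}, \eqref{explicit} and Proposition \ref{volume}, this gives $\ell(E_k)=\varphi(n)n^{d-1}\big(k/d!+O_d(1/p)\big)$. By Lemma \ref{split}(i),
\[
\ell(N_k)-\frac{k\,p^{kd}}{d!}=\ell(N_{k-1})-\frac{(k-1)p^{(k-1)d}}{d!}+O_d(p^{kd-1}).
\]
Lemma \ref{basic}(iii) gives $\ell(N_1)=p^d/d!+O_d(p^{d-1})$. Summing the errors, we obtain $\ell(N_k)=p^{kd}\big(k/d!+O_d(1/p)\big)$ for all $k\ge1$.

Now let $n$ be arbitrary, and let $p^k$ be the exact power of a prime $p\mid n$ which divides $n$. The abelianization of $M(d,n)$ has order $n^d$. Thus Proposition \ref{reduction} and Lemma \ref{basic} give
\[
\ell(M(d,n))=(d-1)n^d\Big(\frac k{d!}+O_d\Big(\frac1p\Big)\Big).
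\]
Multiply by $\log p$ and sum over $p\mid n$. For the last assertion, the primes $p\le\log n$ contribute $O(\log\log3n)$ to $\sum_{p\mid n}\frac{\log p}p$ by Mertens' estimate, and the larger ones contribute at most $1$.
\end{proof}

\section{Exponents and numbers of generators}

For large $d$ the error term in Proposition \ref{volume} can be much larger than the main term. We will replace it by the product of an exponent and a number of generators. Again $n=p^k$ with $k\ge2$.

\begin{proposition}\label{exponent}
Let $r\ge2$. Then $S/R$ is killed by $p^e$ for some $e=O(rk^{2/3})$, where the implied constant is absolute.
\end{proposition}

\begin{proof}
To an element $\sum_tf_t(X_2,\dots,X_r)X_1^t$ of $\K H$ we associate the function
\[
(t,s_2,\dots,s_r)\longmapsto f_t(\zeta^{s_2},\dots,\zeta^{s_r})
\]
on $(\Z/n)^r$. Then $R$ becomes the $\OO$-span of the functions $\zeta^{bt+\sum(a_i+c_it)s_i}$. So it is closed under translations and under pointwise products. The lattice $S$ becomes the set of functions which are polynomials over $\OO$ in the $\zeta^{s_i}$ for each fixed $t$, and polynomials over $\OO$ in $\zeta^t$ for each fixed $s$. By \eqref{gauss}, it is spanned by the functions
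\begin{equation}\label{basisS}
c\,B_m(\zeta^t)\prod_{i=2}^rB_{u_i}(\zeta^{s_i}),\qquad 0\le m,u_i<n,\quad v(c)=-\min\Big(w(m),\sum_iw(u_i)\Big).
\end{equation}

Step 1: $r=2$. Let $Z=p^{\lceil k^{2/3}\rceil}(S/R)$, and let $g$ be its minimal number of generators over $\OO$. Proposition \ref{volume} gives $g=O(n^2k^{-2/3})$. It is therefore enough to show that $Z$ is killed by a scalar of valuation at most $4(k+1)\sqrt g/n$. If $g\ge n^2$, the scalar $n$ will do. Otherwise put $a=\lfloor\sqrt g\rfloor<n$.

Let $U_1,U_2$ be the multiplications by $\zeta^t$ and $\zeta^{s_2}$, and let $U_3,U_4$ be the unit translations in $t$ and $s_2$. They induce automorphisms of $Z$. Every $\OO$-submodule of $\operatorname{End}_\OO(Z)$ can be generated by $g^2<(a+1)^4$ elements. By Nakayama's lemma, the monomials $U_1^{i_1}U_2^{i_2}U_3^{i_3}U_4^{i_4}$ with $0\le i_1,\dots,i_4\le a$ satisfy a linear relation on $Z$ in which some coefficient is a unit. Let $(j_1,\dots,j_4)$ be the exponent of that term.

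For each $1\le l\le 4$, conjugation by one of the four operators or its inverse multiplies every monomial by $\zeta^{i_l}$. Call this conjugation $\Theta_l$. Apply
\[
\prod_{l=1}^4\ \prod_{0\le i\le a,\ i\ne j_l}(\Theta_l-\zeta^i)
\]
to the relation. Only the chosen monomial survives. Its new coefficient has valuation
\[
\sum_l\big(w(j_l)+w(a-j_l)\big)\le4w(a)\le4(k+1)a/n .
\]
The monomial is invertible, so this coefficient kills $Z$.

Step 2: general $r$. Let $p^{e_2}$ kill $S/R$ in the case $r=2$. Given a function \eqref{basisS}, write $m=m_2+\dots+m_r$ in such a way that either $m_i\le u_i$ for all $i$, or $m_i\ge u_i$ for all $i$. Up to a root of unity, $B_m(\zeta^t)=\prod_iB_{m_i}(\zeta^{t-t_i})$, where $t_i=m_2+\dots+m_{i-1}$. By Step 1, $R$ contains
\[
c_iB_{m_i}(\zeta^{t-t_i})B_{u_i}(\zeta^{s_i})\qquad\text{whenever } v(c_i)=e_2-\min(w(m_i),w(u_i)).
\]
Multiply these $r-1$ functions. The sum of the minima equals $\min(\sum w(m_i),\sum w(u_i))$, and $\sum w(m_i)\ge w(m)-r$ by \eqref{weights}. So $e=re_2+r$ works.
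\end{proof}

To bound numbers of generators we need explicit elements of $I$. Let $u\le n$ be a positive integer. Call an ideal of $\Z_pG$ \emph{$u$-large} if, for all $i\ne j$, it contains the image of a Laurent polynomial in $X_i,X_j$ whose reduction modulo $p$ vanishes to order at most $u$ at $(1,1)$.

\begin{lemma}\label{count}
If $\mathfrak b$ is a product of $m$ ideals which are $u$-large, then $\Z_pG/\mathfrak b$ is generated over $\Z_p$ by at most $(dn/u)^{2m}u^d$ elements.
\end{lemma}

\begin{proof}
By Nakayama's lemma we may work modulo $p$, with power series in $x_i=X_i-1$. Define the leading monomial of a series to be the lexicographically first among its monomials of least degree. Leading monomials multiply. The quotient is spanned by those monomials with exponents less than $n$ which are not divisible by the leading monomial of any series representing an element of $\mathfrak b$.

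If a monomial has $2m$ exponents that are at least $u$, group the corresponding variables into $m$ pairs, one for each factor of $\mathfrak b$. This shows that the monomial is divisible by such a leading monomial. The number of remaining monomials is at most $\sum_{i<2m}\binom di n^iu^{d-i}\le(dn/u)^{2m}u^d$.
\end{proof}

Let $\FF$ be the $\Z_pG$-module of functions $\Z/n\to\Z_pG$ spanned by the functions $t\mapsto g^t$, $g\in G$. It is closed under translations and pointwise products, and
\begin{equation}\label{sum}
\sum_{t\in\Z/n}W(t)\in I\qquad\text{for every }W\in\FF .
\end{equation}
For a divisor $q>1$ of $n$, let $\Omega_q$ be the ideal generated by the elements
\[
\omega_{ij}=\prod_{|a|,|b|\le\sqrt q,\ (a,b)\ne(0,0)}(X_i^aX_j^b-1),\qquad i\ne j .
\]
Put $\Omega_1=\Z_pG$. Modulo $p$, the factor indexed by $(a,b)$ vanishes to order $p^l$, where $l=\min(v(a),v(b))$. At most $8q/p^{2l}$ of the pairs are divisible by $p^l$. So $\omega_{ij}$ vanishes to order at most $16q$.

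\begin{lemma}\label{block}
Let $q\mid n$, let $t_0,t_1$ be multiples of $q$ and let $\omega\in\Omega_q$. There is $W\in\FF$ such that $W(t_0)=\omega$ and $W(t)=0$ for $t_1<t<t_1+q$.
\end{lemma}

\begin{proof}
We may assume that $q>1$, $\omega=\omega_{ij}$ and $t_0>t_1$. Choose distinct monomials $h_1,\dots,h_q\in A$ of the form $X_i^aX_j^b$ with $0\le a,b\le\sqrt q$. Consider the divided difference
\[
f(t)=\sum_l\frac{h_l^t}{\prod_{l'\ne l}(h_l-h_{l'})}\qquad(t\ge0).
\]
It is zero for $t\le q-2$. For $t\ge q-1$ it is the complete symmetric polynomial of degree $t-q+1$ in the $h_l$, which has augmentation $\binom t{q-1}$.

All the denominators divide $\omega$ in $\Z A$. So $\omega f(t-t_1-1)$ defines an element of $\FF$, and it vanishes where required. By Lucas' theorem $\binom{t_0-t_1-1}{q-1}\equiv1\pmod p$. Hence $f(t_0-t_1-1)$ is a unit of the local ring $\Z_pG$. Dividing by this unit gives $W$.
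\end{proof}

Let $I'$ be the ideal generated by the $\nu_p(g^{n/p})$, and let $N_k'=I'/I$. Since $\Z_pG$ is free over $\Z_p[G^{n/p}]$, Lemma \ref{basic}(iii) gives
\begin{equation}\label{top}
\ell(N_k/N_k')=\Big(\frac np\Big)^d\binom{p+d-2}d,\qquad pN_k\subseteq N_k' .
\end{equation}

\begin{proposition}\label{generators}
(i) Let $\kappa\ge16$ be a divisor of $n$, and let $r\ge2$. Then $\kappa E_k$ is generated over $\OO$ by at most $(d\kappa)^{2\kappa}(16n/\kappa)^r$ elements.

(ii) The group $N_k'$ is generated by at most $d^{O_p(1)}(n/p^2)^d$ elements.

(iii) $\mu(d,n)\le d^{O_p(1)}(n/p^2)^d$.
\end{proposition}

\begin{proof}
(i) Put $q=n/\kappa$. For each of the $\kappa$ multiples $t_1$ of $q$ modulo $n$, take a function given by Lemma \ref{block} with $t_0=0$. Multiply these functions together and by the functions $X_d^t-X_d^{iq}$, $0<i<\kappa$. The product vanishes for all $t\ne0$, so \eqref{sum} gives
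\[
\Omega_q^\kappa\prod_{0<i<\kappa}(1-X_d^{iq})\subseteq I .
\]
Under $X_d\mapsto\zeta$ the last product becomes $\kappa$. Thus the cyclic $\OO H$-module $\kappa E_k$ is killed by all products of $\kappa$ elements $\omega_{ij}$ with $i,j\le r$. Apply Lemma \ref{count} to $H$, with $u=16q$.

(ii) Put $q=\max(1,n/p^6)$, $\kappa=n/q$ and $u=n/p^2$. Let $\mathfrak d$ be the ideal generated by the $g^u-1$, and let $\mathfrak b=(\Omega_q\mathfrak d)^\kappa$. Both $\Omega_q$ and $\mathfrak d$ are $u$-large.

Let $t_0$ be a multiple of $n/p$. Every element of $\mathfrak b$ is the value at $t_0$ of a function in $\FF$ supported on the multiples of $n/p$. Indeed, $\kappa$ factors from Lemma \ref{block} make a product vanish outside the multiples of $q$. For each multiple $t_1$ of $q$ which is not divisible by $n/p$, we add a factor $h^{t-t_1}-1$. Since $v(t_0-t_1)\le k-2$, the value of this factor at $t_0$ can be any $g^u-1$.

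Given $b_0,\dots,b_{p-1}\in\mathfrak b$, choose such functions $W_i$ with $W_i(in/p)=b_i$. The function
\[
\prod_ib_i-\prod_i(b_i-W_i)\in\FF
\]
equals $\prod b_i$ on the multiples of $n/p$ and is zero elsewhere. Multiplying it by $g^t$ and using \eqref{sum}, we get $\mathfrak b^pI'\subseteq I$. By Lemma \ref{basic}(iii), the ideal $I'$ has at most $d^p$ generators. Since $\mathfrak b^p$ is a product of at most $2p^7$ ideals which are $u$-large, Lemma \ref{count} gives (ii).

(iii) For $0\le j\le k$ let $I_j$ be the ideal generated by the $\nu_{p^j}(g)$ with $g\in G^{n/p^j}$. Then $I_0=\Z_pG$, $I_k=I$ and $pI_{j-1}\subseteq I_j\subseteq I_{j-1}$. The $A$-module $I_{j-1}/I_j$ is induced from an $A^{n/p^j}$-module $Q_j$, namely the last factor of the same filtration for the exponent $p^j$. We have $Q_1=N_1$. For $j\ge2$, $Q_j$ is an elementary abelian subgroup of $N_j'$, so $\ell(Q_j)\le d^{O_p(1)}p^{(j-2)d}$ by (ii). Shapiro's lemma gives $\mu(d,n)\le d^2\sum_j\ell(Q_j)$, and (iii) follows.
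\end{proof}

\section{Rank and exponent growing together}

\begin{theorem}\label{uniform}
Fix a prime $p$. Let $d,k\ge2$ and $n=p^k$. As $d+k\to\infty$,
\[
\log_p|M(d,n)|=(1+o(1))\,(d-1)\,n^d\Big(\frac k{d!}+\frac1{p^d}\binom{p+d-2}d\Big).
\]
\end{theorem}

\begin{proof}
For bounded $d$ this follows from Theorem \ref{fixed}. So let $d\to\infty$. All estimates below are uniform in $k$. By Proposition \ref{reduction}, Proposition \ref{generators}(iii) and \eqref{top}, it suffices to prove that
\begin{equation}\label{goal}
\ell(N_k')=n^d\Big((1+o(1))\frac k{d!}+o(p^{-d})\Big).
\end{equation}

Step 1: the lower bound. If $k<d^3$, then $k/d!=o(p^{-d})$ and there is nothing to prove. Let $k\ge d^3$. By \eqref{top}, Lemma \ref{split}(ii), \eqref{explicit} and \eqref{weights},
\[
\ell(N_k')\ge\lambda\ell(p^{2d+1}E_k)\ge\lambda\varphi(n)\sum_\m\Big(k-2d-1-(k+1)\frac{|\m|}n\Big)_+ .
\]
Comparing the sum with an integral, we get
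\[
\ell(N_k')\ge(1-p^{-d})\,n^d\,\frac{(k-2d-1)^d}{d!\,(k+1)^{d-1}}=(1-o(1))\frac{kn^d}{d!}.
\]

Step 2: we show that
\begin{equation}\label{chart}
\lambda\ell(p^dE_k)\le n^d\Big((1+o(1))\frac k{d!}+o(p^{-d})\Big).
\end{equation}
The left side is zero if $k\le d$, so assume $k>d$. Then $n>2^d$, and \eqref{weights}, \eqref{explicit} and \eqref{simplex} give
\[
\lambda\ell\big(p^d(\OO H/S)\big)\le k\binom{n+d-1}d=(1+o(1))\frac{kn^d}{d!}.
\]

It remains to bound the kernel $Z$ of $p^dE_k\to\OO H/S$. Let $\kappa$ be the least power of $p$ which is at least $d^{3/4}$. For large $d$ it divides $p^d$. By Proposition \ref{generators}(i), $Z$ is generated over $\OO$ by at most $\theta n^r$ elements, where $\theta=d^{-(3/4+o(1))d}$. It is a subquotient of $S/R$, so Proposition \ref{exponent} gives $\lambda\ell(Z)=O(dk^{2/3}\theta n^d)$. Now
\[
dk^{2/3}\theta\le d\theta\,(d!)^{2/3}\Big(\frac k{d!}+1\Big),\qquad d\theta\,(d!)^{2/3}=d^{-(1/12+o(1))d}=o(p^{-d}).
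\]
This proves \eqref{chart}.

Step 3: the upper bound. Put $t=2d^2+d$. If $k\le d$, then $p^tN_k=0$. Otherwise, $d$ applications of Lemma \ref{split}(ii) give
\[
\ell(p^tN_k)\le\sum_{i=0}^{d-1}\lambda\ell(p^dE_{k-i})+\ell(N_{k-d}).
\]
The last term is at most $kn^dp^{-d^2}=o(kn^d/d!)$. Apply \eqref{chart} to the other terms and use that $\sum_{i\ge0}p^{-id}=1+o(1)$. We conclude that $\ell(p^tN_k)$, and hence $\ell(p^tN_k')$, is bounded by the right side of \eqref{goal}. Finally, Proposition \ref{generators}(ii) gives
\[
\ell(N_k'/p^tN_k')\le t\,d^{O_p(1)}(n/p^2)^d=o(n^dp^{-d}).
\]
This completes the proof of \eqref{goal}.
\end{proof}

\end{document}
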